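\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title{A short proof of the product formula for $\varrho$-classes on Riemannian foliations}
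\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ be a Riemannian foliation of a closed manifold $M$, with spin tangent and normal bundles and a longitudinal metric of positive scalar curvature. We show that the adiabatic lower shriek map sends the $\varrho$-class of this metric to the $\varrho$-class of the metric on $M$ obtained by sufficiently enlarging the normal directions. For Riemannian foliated bundles this is a theorem of Zenobi. Our proof rests on one observation: the deformation groupoid which defines the shriek map has a $\varrho$-class of its own.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G\rightrightarrows M$ be a Lie groupoid over a closed manifold, with Lie algebroid $\fA G$. Its adiabatic deformation gives an exact sequence
\[
\cdots\to K_{*+1}(C^*(G))\to K_*(C^*(G_{ad}^{[0,1)}))\to K_*(C^*(\fA G))\to\cdots,
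\]
which for the fundamental groupoid is the analytic surgery sequence of Higson and Roe \cite{HR,Z-HR}. When $\fA G$ is spin, a metric $g$ on it with positive scalar curvature has a secondary invariant $\varrho(g)$ in the middle group \cite{Z-ad}. The coarse geometric versions of this invariant are studied in \cite{PS,XY}.

Formulas for the $\varrho$-class of a Cartesian product go back to \cite{Siegel,Zeidler}, and Liu and Wang \cite{LW} treated the signature operator on fibered manifolds. In \cite{Z}, Zenobi extended the wrong-way maps of Hilsum and Skandalis \cite{HS} to the middle group. The main result of that paper, \cite[Theorem 7.4]{Z}, concerns a Riemannian foliated bundle $(M,\cF)$ and the immersion of monodromy groupoids $\iota\colon\Mon(M,\cF)\to\Mon(M,TM)$. It says that, if $g^\cF$ has positive scalar curvature and the relevant bundles are spin, then
\begin{equation}\label{main}
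\varrho(g^\cF)\otimes(\iota_{ad}^{[0,1)})_!=\varrho(g_\varepsilon),\qquad g_\varepsilon=g^\cF\oplus\varepsilon^{-1}g^N,
\end{equation}
for some $\varepsilon>0$. Here $g^N$ is the metric of the normal bundle.

The proof in \cite{Z}, the only one we know of, starts with a fibration. It factors the Dirac operator following \cite{BC,KvS}, feeds a commutator estimate of Bismut and Cheeger into a homotopy lemma of Skandalis \cite{Sk}, and so computes a Kasparov product between mapping cones. Foliated bundles are then reached through equivariant KK-theory, descent and Morita equivalences.

Here we prove \eqref{main} without these steps. By definition, the shriek class is a product $\beta\otimes[\ev_0]^{-1}\otimes[\ev_1]$, where $\beta$ is a Thom class and $\ev_0,\ev_1$ are the restrictions to the two ends of a deformation groupoid $\DD$. The metrics $g_{\varepsilon t^2}$ diverge on $M$ as $t\to0$, but they form one smooth metric on the Lie algebroid of $\DD$. At $t=0$ the source fibers are Riemannian products with a Euclidean factor. So positivity of the scalar curvature persists up to $t=0$, and there is a class $\varrho(\DD)$. It restricts to $\varrho(g_\varepsilon)$ at $t=1$ and to $\varrho(g^\cF)\otimes\beta$ at $t=0$, which is \eqref{main}. The only Kasparov product to be computed involves two operators which anticommute exactly.

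We take from \cite{Z} only the definitions of the classes in \eqref{main}. The analytic tools are the Lichnerowicz formula, the regularity of elliptic operators on groupoids, and Kucerovsky's criterion. No fibration is involved, so \eqref{main} holds for all Riemannian foliations with spin tangent and normal bundles, and for all small $\varepsilon$.

Several ideas have earlier sources. The closest is \cite[Theorem 7.6]{Z}, where an invertible Dirac operator on a deformation groupoid is restricted to the two ends in order to treat \'etale morphisms. Our argument extends that one to positive codimension. Representing a $\varrho$-class by a rescaled Dirac operator follows Zeidler \cite{Zeidler}. Enlarging the normal directions to exploit leafwise curvature is classical, see \cite{Connes,LZ}. Rescaled metrics on the algebroid of a deformation groupoid appear in Mohsen's work on the Witten deformation \cite{Mohsen}. Iterated deformations are used in \cite{AS-BC}, and in \cite{CK} to prove the functoriality of Gysin maps.

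Section \ref{s-prel} collects standard facts. Sections \ref{s-long} and \ref{s-trans} describe the $\varrho$-class and the shriek class. The product formula is proved in Section \ref{s-prod}, and Section \ref{s-open} mentions what is left open.

\section{Preliminaries}\label{s-prel}

Unit spaces are Hausdorff and may have corners. Spaces of arrows need not be Hausdorff, and $C_c^\infty$ denotes the span of the smooth sections with compact support in a Hausdorff chart. The symbol $C^*$ stands for either the full or the reduced C*-algebra, the choice being fixed throughout.

We use Clifford-linear spinor bundles, so that $S_{V\oplus W}=S_V\hot S_W$ and $K_n(A)=KK(\CC,A\hot\CC l_n)$. All operators commute with the right action of the Clifford algebras, which we omit from the notation.

\subsection{Dirac operators}

A \emph{spin groupoid} is a Lie groupoid $\cG\rightrightarrows X$ with a metric and a spin structure on $\fA\cG$. Right translation makes each source fiber $\cG_x$ a Riemannian spin manifold, and we use the Riemannian measures to trivialize densities. The scalar curvature of the source fibers has the form $\kappa_\cG\circ r$, with $\kappa_\cG\in C^\infty(X)$. We also write $\kappa(g)$ for this function, where $g$ is the metric.

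The Dirac operators of the fibers form an odd symmetric operator $D=D_\cG$ on $C_c^\infty(\cG,r^*S)$, where $S=S_{\fA\cG}$. This space is dense in the Hilbert module
\[
\cE=\cE(\cG)=C_0(X,S)\otimes_{C_0(X)}C^*(\cG).
\]
\emph{If $X$ is compact, the closure of $D$ is regular and self-adjoint, with compact resolvent} \cite{Vassout}. The proof only needs a parametrix supported near the units, and it does not require $\cG$ to be Hausdorff; compare \cite[Theorem 6.1]{AS-psi}. The Lichnerowicz formula on the fibers gives, for $\phi\in C_c^\infty(\cG,r^*S)$,
\begin{equation}\label{lich}
\langle D\phi,D\phi\rangle=\langle\nabla\phi,\nabla\phi\rangle+\tfrac14\langle\phi,\kappa_\cG\phi\rangle\geq\tfrac14\langle\phi,\kappa_\cG\phi\rangle .
\end{equation}

\subsection{The deformation to the normal cone}\label{s-dnc}

By an \emph{immersion} $\iota\colon\cG\to\cH$ of Lie groupoids over $X$ we mean a morphism which is the identity on $X$ and is injective on Lie algebroids. Fix a splitting $\fA\cH=\fA\cG\oplus N$.

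The normal bundle $\cN$ of $\iota$ is a groupoid over $X$. Its projection to $\cG$ is a morphism split by the zero section, and the kernel is the bundle of vector groups $\fA\cH/\fA\cG\cong N$. Hence $\cG$ acts linearly on $N$ by conjugation, and $\cN$ is the semidirect product
\begin{equation}\label{semidirect}
\cG\ltimes N=\{(\gamma,w): w\in N_{s(\gamma)}\},\qquad(\gamma,w)(\delta,w')=(\gamma\delta,\delta^{-1}w+w').
\end{equation}

The deformation to the normal cone (see \cite{HS,CK}) is the Lie groupoid
\[
DNC(\cH,\cG)=\cN\times\{0\}\ \sqcup\ \cH\times(0,1]\ \rightrightarrows\ X\times[0,1].
\]
If $(y,b)$ are coordinates on $\cH$ in which a small open subset of $\cG$ is embedded as $\{b=0\}$, then $(y,b/t,t)$ extend to coordinates on $DNC(\cH,\cG)$. At $t=0$, the coordinate $b/t$ becomes the linear coordinate $db$ on $\cN$.

\begin{lemma}\label{algebroid}
The Lie algebroid of $DNC(\cH,\cG)$ is isomorphic, as a vector bundle, to $(\fA\cG\oplus N)\times[0,1]$. For $t>0$ the isomorphism sends $(V,W)$ to $V+tW\in\fA\cH$. For $t=0$ it is the identification $\fA\cG\oplus N=\fA(\cG\ltimes N)$.
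\end{lemma}

\begin{proof}
Near a unit, choose coordinates $(x,a,b)$ on $\cH$ such that $s=x$, the units are $\{a=b=0\}$, $\cG$ is locally $\{b=0\}$, and the vectors $\partial_b$ span $N$ along the units. In the coordinates $(x,a,b'=b/t,t)$, the algebroid of the deformation has the frame $\partial_a$, $\partial_{b'}=t\partial_b$. At $t=0$, $\partial_{b'}$ is the vector of the kernel $N\subset\cN$ determined by $\partial_b$.
\end{proof}

The adiabatic groupoid of $G\rightrightarrows M$ is $G_{ad}=DNC(G,M)$. We always call its parameter $u$. By the lemma, $\fA G_{ad}=\fA G\times[0,1]$, the identification for $u>0$ being $V\mapsto uV$.

\subsection{Kucerovsky's criterion}

We need the following case of \cite[Theorem 13]{Kuc}.

\begin{theorem}[Kucerovsky]\label{kuc}
Let $(\cE_1,D_1)$, $(\cE_2,D_2)$ and $(\cE_1\hot_A\cE_2,D)$ be unbounded Kasparov modules for $(\CC,A)$, $(A,B)$ and $(\CC,B)$. Put $T_\xi\eta=\xi\otimes\eta$. The third module represents the product of the first two if:
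\begin{enumerate}
\item[(i)] for homogeneous $\xi$ in a dense graded subspace of $\cE_1$, $T_\xi$ maps $\Dom D_2$ into $\Dom D$, and $DT_\xi-(-1)^{\deg\xi}T_\xi D_2$ extends to an adjointable operator;
\item[(ii)] $\Dom D\subset\Dom(D_1\otimes1)$;
\item[(iii)] $\langle(D_1\otimes1)\phi,D\phi\rangle+\langle D\phi,(D_1\otimes1)\phi\rangle\geq0$ for all $\phi\in\Dom D$.
\end{enumerate}
\end{theorem}

The usual statement also asks for the analogue of (i) for $T_\xi^*$, which follows from (i) by taking adjoints.

\section{Longitudinal classes}\label{s-long}

We define $\varrho$-classes for a family of groupoids slightly larger than the adiabatic ones.

\begin{definition}
A spin groupoid $\cG\rightrightarrows X\times[0,1]$, with $X$ compact, is \emph{admissible} if the last coordinate $u$ is $\cG$-invariant and $\kappa_\cG\geq4c^2u^2$ for some $c>0$.
\end{definition}

In this situation $u$ is a central multiplier of $C^*(\cG)$. Let $\cG^\circ$ be the restriction of $\cG$ to $\{u<1\}$, and let $\cE^\circ=\cE(\cG^\circ)=\overline{(1-u)\cE}$. The operators $D$ and $u$ commute, and $D^2\geq c^2u^2$ by \eqref{lich}. So their joint functional calculus is carried by
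\[
\Sigma=\{(\lambda,u)\in\RR\times[0,1]:|\lambda|\geq cu\}.
\]
Put $\Sigma^\circ=\Sigma\cap\{u<1\}$. Since $D$ has compact resolvent,
\begin{equation}\label{compact}
f(D,u)\in\mathbb{K}(\cE^\circ)\qquad\text{for all } f\in C_0(\Sigma^\circ).
\end{equation}

Let $\psi\colon\RR\to[-1,1]$ be continuous and odd, with $\psi=1$ on $[c,\infty)$. The function $1-\psi(\lambda)^2$ belongs to $C_0(\Sigma^\circ)$, and so does the difference of two choices of $\psi$. Thus, if $\fA\cG$ has rank $n$, we have a well-defined class
\[
\varrho(\cG):=[\cE^\circ,\psi(D)]\in K_n(C^*(\cG^\circ)).
\]

\begin{lemma}\label{rho}
Let $\cG$ be admissible.
\begin{enumerate}
\item[(a)] Let $Y\subset X$ be a compact submanifold with $Y\times[0,1]$ invariant, and let $\cG_Y$ be the restriction of $\cG$ to $Y\times[0,1]$. Then the restriction homomorphism sends $\varrho(\cG)$ to $\varrho(\cG_Y)$.
\item[(b)] The operator $D^\circ:=(1-u)^{-1}D$ on $\cE^\circ$, with core $C_c^\infty(\cG^\circ,r^*S)$, is an unbounded Kasparov module representing $\varrho(\cG)$.
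\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\cE(\cG)\otimes_{C^*(\cG)}C^*(\cG_Y)=\cE(\cG_Y)$, the self-adjoint operators $D_\cG\otimes1$ and $D_{\cG_Y}$ agree on the smooth compactly supported sections, which form a core. So $\psi(D_\cG)\otimes1=\psi(D_{\cG_Y})$.

(b) The function $\lambda^\circ=\lambda/(1-u)$ is proper on $\Sigma^\circ$, because $|\lambda^\circ|\geq|\lambda|$ and $|\lambda^\circ|\geq cu/(1-u)$. By \eqref{compact}, $D^\circ=\lambda^\circ(D,u)$ is a regular self-adjoint operator on $\cE^\circ$ with compact resolvent. Multiplying the core of $D$ by cutoff functions in $C_c^\infty[0,1)$ gives the stated core. Finally $\psi(\lambda^\circ)-\psi(\lambda)\in C_0(\Sigma^\circ)$, so $\psi(D^\circ)-\psi(D)$ is compact.
\end{proof}

Now let $G\rightrightarrows M$ be a spin groupoid over a closed manifold, whose metric $g$ satisfies $\kappa(g)>0$. Pull back the metric and the spin structure to $\fA G_{ad}=\fA G\times[0,1]$. The slice $u>0$ is $G$ with the metric $u^{-2}g$, so $\kappa_{G_{ad}}=u^2\kappa(g)$ and $G_{ad}$ is admissible. We set
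\[
\varrho(g):=\varrho(G_{ad})\in K_n(C^*(G_{ad}^{[0,1)})).
\]

This is the class of \cite[Definition 4.6]{Z}. There it is written in the mapping cone of the restriction $C^*(G_{ad})\to C^*(G)$ to $u=1$, as the cycle $\psi(D_{G_{ad}})$ followed by the straight path from $\psi(D_G)$ to $\sgn(D_G)$, for any normalizing function $\psi$. With our $\psi$ this path is constant and degenerate. So one gets the image of $\varrho(G_{ad})$ under the inclusion of $C^*(G_{ad}^{[0,1)})$ in the cone $C^*(G_{ad}^{[0,2)})$. That inclusion is homotopic to the reparametrization isomorphism which identifies the two algebras.

\section{Transverse classes}\label{s-trans}

Let $\iota\colon\cG\to\cH$ be an immersion, with $N$ of rank $q$ and $\cN=\cG\ltimes N$ as in Section \ref{s-dnc}. We call $\iota$ \emph{spin isometric} if $N$ is given a $\cG$-invariant metric $g^N$ and a $\cG$-equivariant spin structure.

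\medskip
\noindent\textbf{The Thom class.}
Let $\cT$ be the Hilbert $C^*(\cN)$-module completing $C_c^\infty(\cN,r^*S_N)$. The source fibers of $\cN$ are $\cG_x\times N_x$. On each of them, the action of $\cG$ identifies $r^*S_N$ with the constant bundle $(S_N)_x$. Let $C^*(\cG)$ act on $\cT$ by convolution in the first variable, and let $Q$ be the Euclidean Dirac operator in the second variable.

The Fourier transform along $N$ turns $C^*(\cN)$ into $C_0(N^*)\rtimes\cG$ and $Q$ into Clifford multiplication. Thus $(\cT,Q)$ is the unbounded form of the Thom class
\[
\beta\in KK_q(C^*(\cG),C^*(\cN))
\]
of \cite{HS} and \cite[Definition 3.10, Remark 3.11]{Z}. The compactly supported smooth sections are a core for $Q$, since they are dense among the sections of Schwartz class along $N$, on which $Q\pm i$ is invertible. The class $\beta$ does not change if $g^N$ is rescaled, or if $Q$ is multiplied by a positive invariant smooth function on the units.

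\medskip
\noindent\textbf{The shriek class.}
Consider the sequence
\begin{equation}\label{ext}
0\to C^*(\cH)\otimes C_0(0,1]\to C^*(DNC(\cH,\cG))\xrightarrow{\ev_0}C^*(\cN)\to0 .
\end{equation}
Its exactness makes $\ev_0$ invertible in E-theory, and \cite[Definitions 3.12 and 5.1]{Z} set
\begin{equation}\label{shriek}
\iota_!:=\beta\otimes[\ev_0]^{-1}\otimes[\ev_1]\in E_q(C^*(\cG),C^*(\cH)).
\end{equation}
For full C*-algebras \eqref{ext} is always exact. For reduced ones exactness is not automatic (compare \cite{HLS}), and it is presupposed by the definition \eqref{shriek}. We use it only to give a meaning to $[\ev_0]^{-1}$.

\medskip
\noindent\textbf{The adiabatic shriek class.}
Let $\iota\colon G\to H$ be a spin isometric immersion over $M$, with $\fA H=F\oplus N$ and $F=\fA G$. It induces $\iota_{ad}\colon G_{ad}\to H_{ad}$, whose derivative is the inclusion
\[
F\times[0,1]\subset(F\oplus N)\times[0,1].
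\]
The resulting action of $G_{ad}$ on $N\times[0,1]$ is the pull-back of the action of $G$ by the canonical morphism $G_{ad}\to G$. Both statements are clear for $u>0$ and follow for $u=0$ by continuity. So $\iota_{ad}$ is spin isometric, and so is its restriction $\iota_{ad}^{[0,1)}$ to $\{u<1\}$. The class $(\iota_{ad}^{[0,1)})_!$ is \eqref{shriek} for this last immersion.

\section{Product formulas}\label{s-prod}

\subsection{The normal groupoid}

\begin{proposition}\label{thom}
Let $\cG$ be admissible, and let $N$ be a vector bundle over its units with a $\cG$-action, an invariant metric and an equivariant spin structure. Give $\cN=\cG\ltimes N$ the metric and spin structure of $\fA\cG\oplus N$. Then $\kappa_\cN=\kappa_\cG$, so $\cN$ is admissible, and
\[
\varrho(\cG)\otimes\beta=\varrho(\cN),
\]
where $\beta\in KK_q(C^*(\cG^\circ),C^*(\cN^\circ))$ is the Thom class.
\end{proposition}

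\begin{proof}
By \eqref{semidirect}, a right translation of $\cN$ is the product of a right translation of $\cG$ and an affine spin isometry between fibers of $N$. So the product metrics and spin structures on the fibers $\cG_x\times N_x$ are right invariant. They agree with the given ones at the units, hence everywhere. Since $N_x$ is flat, $\kappa_\cN=\kappa_\cG$.

The Dirac operator of a Riemannian product is the graded sum of those of the factors. After division by $1-u$ we get, on $C_c^\infty(\cN^\circ,r^*S_{\fA\cN})$,
\[
D_\cN^\circ=P_1+P_2,\qquad P_1P_2+P_2P_1=0 .
\]
Here the symmetric operators $P_1$ and $P_2$ are $D_\cG^\circ$ acting along $\cG_x$ and $Q^\circ:=(1-u)^{-1}Q$ acting along $N_x$.

By Lemma \ref{rho}(b), $D_\cG^\circ$ and $D_\cN^\circ$ represent $\varrho(\cG)$ and $\varrho(\cN)$. The class $\beta$ is represented by $Q^\circ$ on the Thom module $\cT^\circ$ of $\cN^\circ$. The modules $\cE(\cG^\circ)\hot_{C^*(\cG^\circ)}\cT^\circ$ and $\cE(\cN^\circ)$ are both obtained by tensoring $\cT^\circ$ with the sections of $S_{\fA\cG}$ over the units. On smooth compactly supported sections, this identification sends $\xi\otimes\eta$ to
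\[
(\xi*\eta)(\gamma,w)=\int_{\cG_{s(\gamma)}}\xi(\gamma\delta^{-1})\otimes\eta(\delta,w)\,d\delta .
\]
Differentiating under the integral and using right invariance, we find
\begin{equation}\label{leibniz}
P_1(\xi*\eta)=(D_\cG^\circ\xi)*\eta,\qquad P_2(\xi*\eta)=(-1)^{\deg\xi}\,\xi*(Q^\circ\eta).
\end{equation}

We check the conditions of Theorem \ref{kuc}. By \eqref{leibniz},
\[
D_\cN^\circ T_\xi-(-1)^{\deg\xi}T_\xi Q^\circ=T_{D_\cG^\circ\xi}
\]
on a core for $Q^\circ$, hence on its domain. This is (i).

Also by \eqref{leibniz}, the symmetric operator $P_1$ agrees with the self-adjoint operator $D_\cG^\circ\otimes1$ on the span of the $\xi*\eta$, which is a core for the latter. So $\overline{P_1}=D_\cG^\circ\otimes1$. For smooth compactly supported $\phi$, anticommutation gives
\begin{align*}
\langle D_\cN^\circ\phi,D_\cN^\circ\phi\rangle&=\langle P_1\phi,P_1\phi\rangle+\langle P_2\phi,P_2\phi\rangle\geq\langle P_1\phi,P_1\phi\rangle,\\
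\langle P_1\phi,D_\cN^\circ\phi\rangle+\langle D_\cN^\circ\phi,P_1\phi\rangle&=2\langle P_1\phi,P_1\phi\rangle\geq0 .
\end{align*}
These $\phi$ form a core for $D_\cN^\circ$, so the first line gives (ii) and the second then gives (iii).
\end{proof}

\subsection{Isometric immersions}

\begin{theorem}\label{general}
Let $\iota\colon G\to H$ be a spin isometric immersion of Lie groupoids over a closed manifold $M$, with $\fA H=F\oplus N$ and $F=\fA G$. Suppose that $F$ has a spin structure and a metric $g^F$ with $\kappa(g^F)>0$. Give $\fA H$ the direct sum spin structure and the metrics $g_\varepsilon=g^F\oplus\varepsilon^{-1}g^N$. Then there is $\varepsilon_0>0$ such that, for all $0<\varepsilon\leq\varepsilon_0$, we have $\kappa(g_\varepsilon)>0$ and
\[
\varrho(g^F)\otimes(\iota_{ad}^{[0,1)})_!=\varrho(g_\varepsilon)\in K_*(C^*(H_{ad}^{[0,1)})).
\]
\end{theorem}

\begin{proof}
Consider
\[
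\DD=DNC(H_{ad},G_{ad})\rightrightarrows M\times[0,1]_t\times[0,1]_u .
\]
Its restriction $\DD^\circ$ to $\{u<1\}$ is the deformation groupoid used in the definition of $(\iota_{ad}^{[0,1)})_!$.

By Lemma \ref{algebroid}, $\fA\DD$ is the pull-back of $F\oplus N$. A slice with $t,u>0$ is a copy of $H$, and there the identification is $(V,W)\mapsto u(V+tW)$. Give $\fA\DD$ the pull-back of $g_\varepsilon$ and of the spin structure. Then:
\begin{itemize}
\item a slice with $t,u>0$ is $H$ with the metric $u^{-2}g_{\varepsilon t^2}$;
\item the face $t=1$ is the spin groupoid $H_{ad}$ associated with $g_\varepsilon$;
\item the face $t=0$ is the spin groupoid $\cN=G_{ad}\ltimes(N\times[0,1])$ of Proposition \ref{thom}, with the metric $\varepsilon^{-1}g^N$ on $N$.
\end{itemize}
Therefore the smooth function $\kappa_\DD$ is given by
\begin{equation}\label{curv}
\kappa_\DD=\begin{cases}u^2\kappa(g_{\varepsilon t^2})&\text{for } t>0,\\ u^2\kappa(g^F)&\text{for } t=0.\end{cases}
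\end{equation}

Take first $\varepsilon=u=1$. Since $M$ is compact, \eqref{curv} shows that $\kappa(g_{t^2})\to\kappa(g^F)$ uniformly as $t\to0$. So there is $\varepsilon_0>0$ with $\kappa(g_\varepsilon)>0$ for all $\varepsilon\leq\varepsilon_0$.

Now fix $\varepsilon\leq\varepsilon_0$. By \eqref{curv}, $\kappa_\DD$ is $u^2$ times a positive continuous function on the compact space $M\times[0,1]_t$. Hence $\DD$ is admissible. Lemma \ref{rho}(a) and Proposition \ref{thom} give
\[
\varrho(\DD)\otimes[\ev_0]=\varrho(\cN)=\varrho(g^F)\otimes\beta,\qquad\varrho(\DD)\otimes[\ev_1]=\varrho(g_\varepsilon).
\]
It follows that
\[
\varrho(g^F)\otimes\beta\otimes[\ev_0]^{-1}\otimes[\ev_1]=\varrho(\DD)\otimes[\ev_1]=\varrho(g_\varepsilon).\qedhere
\]
\end{proof}

\subsection{Riemannian foliations and foliated bundles}

Let $\cF$ be a foliation of a closed manifold $M$, with $TM=\cF\oplus N$, and let
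\[
\iota\colon\Mon(M,\cF)\to\Mon(M,TM)
\]
be the immersion integrating $\cF\subset TM$. The action of $\Mon(M,\cF)$ on $N$ is the linear holonomy. Indeed, in a foliation chart with transverse coordinate $b$, the function $b\circ r-b\circ s$ is a normal coordinate for $\iota$ and is additive under composition. So short leafwise paths act as the identity in the frame $\partial_b$, and such paths generate the groupoid.

Suppose that $\cF$ is Riemannian, that is, the holonomy preserves a metric $g^N$. Parallel transport along a leafwise path lifts uniquely to any spin structure on $N$, and the lift depends only on the leafwise homotopy class of the path. So $\iota$ is spin isometric as soon as $N$ is spin. Thus Theorem \ref{general} proves \eqref{main}, for all small $\varepsilon$, for every Riemannian foliation with $\cF$ and $N$ spin and $\kappa(g^\cF)>0$. In particular we obtain \cite[Theorem 7.4]{Z}.

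\begin{theorem}
Let a discrete group $\Gamma$ act by isometries on Riemannian manifolds $\bar M$ and $B$. Assume that the action on $\bar M$ is free and properly discontinuous, and that $M=\bar M/\Gamma$ and $B$ are closed. Let $\pi\colon\bar M\to B$ be an equivariant surjective Riemannian submersion, and let $\bar M$ and $B$ have $\Gamma$-invariant spin structures. Suppose that the metric $g^\cF$ induced on $\cF=\ker d\pi/\Gamma$ has positive scalar curvature. Let $g^M_\varepsilon$ be the metric on $M$ induced by $g^{\bar M/B}\oplus\varepsilon^{-1}\pi^*g^B$. Then, for all sufficiently small $\varepsilon>0$, $g_\varepsilon^M$ has positive scalar curvature and
\[
\varrho(g^\cF)\otimes(\iota_{ad}^{[0,1)})_!=\varrho(g^M_\varepsilon)\in K_{\dim M}\big(C^*(\Mon(M,TM)_{ad}^{[0,1)})\big).
\]
\end{theorem}

\begin{proof}
The bundle $N=\cF^\perp\cong\pi^*TB/\Gamma$ inherits a metric $g^N$ and a spin structure from $B$. A leafwise path lifts to a path in some fiber $\pi^{-1}(b)$, and its linear holonomy is the identity of $T_bB$. So $\iota$ is spin isometric. The bundle $\cF$ carries the spin structure whose sum with that of $N$ is the given one on $TM$, and $g^M_\varepsilon=g^\cF\oplus\varepsilon^{-1}g^N$. Apply Theorem \ref{general}.
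\end{proof}

\begin{remark}
Theorem \ref{general} also applies, for small $\varepsilon$, to the inclusion $M\times_BM\subset M\times M$ of a Riemannian submersion and to the nested foliations of \cite[Remark 7.5]{Z}. For $N=0$ it is the functoriality under \'etale morphisms of \cite[Theorem 7.6]{Z}.
\end{remark}

\section{Open problems}\label{s-open}

The first problem in \cite[Section 8]{Z} asks for the product formula beyond Riemannian foliated bundles. Theorem \ref{general} settles the case of Riemannian foliations. We do not treat the following two cases.
\begin{enumerate}
\item Foliations with no invariant transverse metric, including the almost isometric ones. The source fibers of the normal groupoid then need not be Riemannian products, so Proposition \ref{thom} needs a replacement.
\item Dirac operators which become invertible only after a perturbation. Here one would have to extend the perturbation over the face $u=1$ of $\DD$.
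\end{enumerate}

\end{document}
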